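\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\uep}{u_{\ep}}
\newcommand{\vep}{v_{\ep}}
\newcommand{\cep}{c_{\ep}}
\newcommand{\rep}{r_{\ep}}
\newcommand{\roep}{\rho_{\ep}}
\newcommand{\Rep}{R_{\ep}}
\newcommand{\hs}{\hat{s}}
\newcommand{\cb}{\bar{c}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Optimal decay-error estimates for a degenerate Kirchhoff equation
without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

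\begin{abstract}
We compare the damped degenerate Kirchhoff equation with mass $\ep$ with its
parabolic limit. Ghisi and Gobbino found the decay rate of the error of order
$\ep$ when the lowest frequencies of the initial data are positive eigenvalues.

We remove all spectral assumptions. For every nonnegative operator and every
exponent $\gamma>0$, the relative error is bounded by a multiple of
$\ep\,\omega(t)$, where $\omega$ is an explicit function of the heat flows of
the two data. For \emph{every} choice of the data, $\omega$ is the smallest
nondecreasing function, up to constants, that has this property for both signs
of the initial velocity. These results follow from a shadowing theorem: the
hyperbolic solution stays forever within relative distance $O(\ep)$ of a
suitable parabolic solution.

As applications, we obtain two-sided bounds in the coercive case and algebraic
rates in the whole space. We also show that, for noncoercive operators, the
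best rate valid for all data is logarithmic.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35B25, 35B40, 35L70, 35L80.
\end{abstract}

\section{Introduction}

Throughout this paper $H$ is a separable real Hilbert space, with norm
$|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a
nonnegative self-adjoint operator on $H$. We abbreviate $\|x\|:=|A^{1/2}x|$.
Given $\gamma>0$ and a small $\ep>0$, we compare the solution of
\begin{equation}\label{pbm:h}
\ep\uep''+\uep'+\|\uep\|^{2\gamma}A\uep=0,
\qquad \uep(0)=u_0,\quad \uep'(0)=u_1,
\end{equation}
with the solution of
\begin{equation}\label{pbm:p}
u'+\|u\|^{2\gamma}Au=0,\qquad u(0)=u_0.
\end{equation}
Our standing assumption is
\begin{equation}\label{hp}
(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2}),\qquad \|u_0\|\neq0.
\end{equation}
Already for linear equations, this regularity is needed for the error
$\roep:=\uep-u$ to satisfy $\|\roep\|=O(\ep)$, see~\cite{gg:linear}.

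The literature, surveyed in~\cite{gg:survey}, contains estimates of three kinds.
\begin{itemize}
\item[(A)] \emph{Decay estimates.} Up to constants, $\|u(t)\|^2$ and
$\|\uep(t)\|^2$ lie between $(1+t)^{-1/\gamma}$ and $(1+t)^{-1/(\gamma+1)}$.
The first rate is the true one when $A$ is coercive \cite{ny,gg:decay}.

\item[(B)] \emph{Error estimates.} For $\gamma\geq1$, Ghisi~\cite{ghisi:error}
proved that $|\roep|+\|\roep\|=O(\ep)$ uniformly in time.

\item[(C)] \emph{Decay-error estimates.} Here one asks for the factor $\ep$ and
for decay in time simultaneously. For linear and for nondegenerate equations,
see~\cite{ch,hy,gg:ndg}.
\end{itemize}

For the degenerate equation, estimates of kind (C) were obtained by Ghisi and
Gobbino in two papers. Both assume that $\gamma\geq1$ and that the data have no
frequencies near zero. In~\cite{gg:de1} the lowest frequency of $u_0$ is a
positive eigenvalue followed by a gap, and the part of $u_1$ below the gap is a
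multiple of that of $u_0$. Then the error decays faster than the solutions.
In~\cite{gg:de2}, the closest work to ours, the lowest frequencies $\mu$ of
$u_0$ and $\nu$ of $u_1$ are eigenvalues along which the respective data have
nonzero components, and $0<\nu\leq\mu$. The central estimate of the main theorem
of~\cite{gg:de2} is
\begin{equation}\label{est:gg}
|\roep(t)|^2+\|\roep(t)\|^2\leq K\frac{\ep^2}{(1+t)^{\delta/\gamma}},
\qquad \delta:=\frac{\nu}{\mu},
\end{equation}
and the exponent is shown to be optimal when the data are orthogonal
eigenvectors. These hypotheses exclude, for instance, the Laplacian in $\re^n$.

In this paper we assume only (\ref{hp}). Let $c:=\|u\|^{2\gamma}$ and
$C(t):=\int_0^tc$, and set
\begin{equation}\label{defn:omega}
\eta(s):=\frac{\|e^{-sA}u_1\|}{\|e^{-sA}u_0\|},\qquad
\omega(t):=1+\max_{0\leq s\leq C(t)}\eta(s).
\end{equation}
We prove that the relative error
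\[
\Rep(t):=\frac{\|\roep(t)\|}{\|u(t)\|+\|\uep(t)\|}
\]
satisfies $\Rep(t)\leq K\ep\,\omega(t)$ for all times. We also prove that, for
every operator and all data, no essentially smaller nondecreasing function
works for both $(u_0,u_1)$ and $(u_0,-u_1)$.

In the setting of~\cite{gg:de2} this gives (\ref{est:gg}). When $\delta<1$ we
find the exact size of the error, jointly in $\ep$ and $t$. Without
eigenvalues, (\ref{est:gg}) may fail, and $\omega$ gives the correct
replacement. For arbitrary operators we obtain
\[
\|\roep(t)\|^2\leq K\frac{\ep^2}{\log(e+t)},
\]
and this cannot be improved if the spectrum of $A$ accumulates at zero.

The starting point is the heuristic of~\cite[Section~2.2]{gg:de2}, where $\uep$
is treated as a parabolic solution with a perturbed datum. We turn it into a
theorem, valid for all times and in relative terms. Several ingredients are
borrowed. Writing parabolic solutions as reparametrized heat flows is due to
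Gobbino~\cite{gobbino}, and the energies in Lemma~\ref{lemma:apriori} are
essentially those of Ghisi~\cite{ghisi:nonlip}. The effective datum
$u_0+\ep u_1$ is familiar from the linear diffusion phenomenon~\cite{in}.
Separating slow and fast modes by a Riccati equation is a classical
device~\cite{chang}.

Section~\ref{sec:main} contains the statements, Section~\ref{sec:heur} an
informal explanation, and Section~\ref{sec:proofs} the proofs.

\section{Statements}

\subsection{Notation and statements}\label{sec:main}

The letters $K$ and $k$ denote positive constants that depend only on $A$,
$\gamma$, $u_0$, $u_1$, and that may change from line to line. We write
$f\asymp g$ for $kg\leq f\leq Kg$. \emph{All statements are understood for
$\ep\in(0,\ep_1)$}, where $\ep_1>0$ is small and depends on the same quantities.
Some estimates require the stronger regularity
\begin{equation}\label{hp+}
(u_0,u_1)\in D(A^2)\times D(A).
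\end{equation}

Let $E$ be the spectral resolution of $A$, and let $H_J$ be the range of $E(J)$.
If $\|u_1\|\neq0$, we denote by $\mu$ and $\nu$ the minima of the supports of
the spectral measures of $A^{1/2}u_0$ and $A^{1/2}u_1$, respectively. They need
not be eigenvalues, and they may vanish. We set
\[
h_0(s):=\|e^{-sA}u_0\|^2,\qquad h_1(s):=\|e^{-sA}u_1\|^2,\qquad L(t):=1+t\,c(t).
\]
As usual, the initial layer is removed before estimating derivatives. This
leads to
\[
\rep(t):=\roep(t)-\ep\left(u_1+c(0)Au_0\right)\left(1-e^{-t/\ep}\right).
\]

Our main result is the following.

\begin{thm}[Decay-error estimates]\label{thm:main}
Let $\gamma>0$, and assume (\ref{hp}). There exists $\kappa>0$ for which the
following conclusions hold.
\begin{enumerate}
\item For every $t\geq0$ we have $\Rep(t)\leq K\min\{1,\ep\,\omega(t)\}$.

\item If $\ep\,\omega(t)\leq\kappa$, then
\begin{gather*}
\|\roep(t)\|\leq K\ep\,\omega(t)\|u(t)\|,\\
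|\roep(t)|\leq K\ep\left(|e^{-C(t)A}u_1|+\omega(t)L(t)^{1/2}\|u(t)\|\right).
\end{gather*}

\item If $\ep\,\omega(t)\leq\kappa$ and (\ref{hp+}) holds, then
\[
|A\roep(t)|+\frac{|\rep'(t)|}{c(t)}\leq K\ep\,\omega(t)L(t)^{-1/2}\|u(t)\|.
\]
\end{enumerate}
\end{thm}

The next theorem shows that $\omega$ is the right function for all data, and
that the parabolic approximation breaks down when $\ep\,\omega(t)$ becomes of
order one.

\begin{thm}[Optimality]\label{thm:opt}
Let $\gamma>0$, and assume (\ref{hp}).
\begin{enumerate}
\item Let $\Rep^{\pm}$ be the relative errors for the data $(u_0,\pm u_1)$, and
let $\Rep^*(t)$ be the maximum of $\max\{\Rep^+,\Rep^-\}$ in $[0,t]$. If
$\ep\,\omega(t)\geq4$, then $\Rep^*(t)>1/300$. Moreover
\begin{equation}\label{th:opt}
\sup_{0<\ep<\ep_1}\frac{\Rep^*(t)}{\ep}\asymp\omega(t)\qquad\forall t\geq1.
\end{equation}

\item If $\|u_1\|\neq0$ and $0\leq\nu<\mu$, then there exists $t_0$,
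independent of $\ep$, such that
\[
\Rep(t)\asymp\min\{1,\ep\,\omega(t)\}\qquad\forall t\geq t_0.
\]
\end{enumerate}
\end{thm}

In particular, the estimate without deterioration
$\|\roep(t)\|\leq K\ep\|u(t)\|$ holds for both signs of $u_1$ if and only if
$h_1\leq Kh_0$.

Both theorems rest on the following result, which holds also after the
breakdown.

\begin{thm}[Shadowing]\label{thm:shadow}
Let $\gamma>0$, assume (\ref{hp}), and set
\[
M:=2+\frac{|Au_0|^2}{\|u_0\|^2},\qquad \Lambda:=8M.
\]
There exist Borel functions $q_\ep$, with $1\leq q_\ep\leq1+K\ep$ in
$[0,\Lambda]$ and $q_\ep=0$ elsewhere, with the following property. The
solution $\vep$ of the parabolic equation with initial datum
\[
y_\ep:=u_0+\ep\,q_\ep(A)u_1
\]
satisfies
\begin{equation}\label{th:shadow}
|A^\alpha(\uep(t)-\vep(t))|\leq
K\ep\left(1+t\|\vep(t)\|^{2\gamma}\right)^{1/2-\alpha}\|\vep(t)\|
\qquad\forall t\geq0
\end{equation}
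for $\alpha\in\{0,1/2\}$, and also for $\alpha=1$ if (\ref{hp+}) holds.
\end{thm}

We now give absolute estimates that are valid for all times. In the three
corollaries we assume $\gamma>0$ and (\ref{hp}).

\begin{cor}[Coercive data]\label{cor:coercive}
Let $u_0,u_1\in H_{[\lambda_0,+\infty)}$ for some $\lambda_0>0$. Then
\[
|\roep(t)|^2+\|\roep(t)\|^2\leq
K\frac{\min\{1,\ep^2\omega(t)^2\}}{(1+t)^{1/\gamma}}\qquad\forall t\geq0.
\]
Under (\ref{hp+}), the same bound holds for $|A\roep(t)|^2+(1+t)^2|\rep'(t)|^2$.
If $u_1\neq0$ and $\nu<\mu$, then
\begin{equation}\label{th:two-sided}
\|\roep(t)\|^2\asymp\min\left\{\ep^2h_1(C(t)),\,(1+t)^{-1/\gamma}\right\}
\qquad\forall t\geq t_0.
\end{equation}
\end{cor}

\begin{cor}[The rate valid for all data]\label{cor:log}
We always have
\[
|\roep(t)|^2+\log(e+t)\,\|\roep(t)\|^2\leq K\ep^2\qquad\forall t\geq0.
\]
Conversely, suppose that $0$ is an accumulation point of the spectrum of $A$,
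and let $f$ be a positive function with $f(t)\to0$ as $t\to+\infty$. Then there
exist data satisfying (\ref{hp}) and (\ref{hp+}) such that
\[
\limsup_{t\to+\infty}\ \liminf_{\ep\to0^+}\
\frac{\log(e+t)\,\|\roep(t)\|^2}{\ep^2f(t)}=+\infty.
\]
\end{cor}

\begin{cor}[Algebraic heat decay]\label{cor:power}
Suppose that $h_0(s)\asymp(1+s)^{-a}$ and $h_1(s)\leq K(1+s)^{-b}$, with
$0<b\leq a$. Then
\[
\|u(t)\|^2\asymp\frac{1}{(1+t)^{a/(1+a\gamma)}},\qquad
\|\roep(t)\|^2\leq\frac{K\ep^2}{(1+t)^{b/(1+a\gamma)}}\qquad\forall t\geq0.
\]
If $b<a$ and $h_1(s)\asymp(1+s)^{-b}$, no faster rate holds, with the factor
$\ep^2$, for both signs of $u_1$.
\end{cor}

Corollary~\ref{cor:power} applies to $A=-\Delta$ in $\re^n$ when
$u_0\in H^3\cap L^1$ has nonzero integral and $u_1\in H^1\cap L^p$ with
$1\leq p\leq2$. In this case $a=1+n/2$ and $b=1+n/p-n/2$.

One might hope to replace the maximum in (\ref{defn:omega}) by the value at
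$s=C(t)$. This is not possible.

\begin{prop}\label{prop:example}
For every $\gamma>0$ there exist a bounded operator $A$, data satisfying
(\ref{hp}), and sequences $\ep_n\to0$ and $t_n$ such that
\[
\frac{R_{\ep_n}(t_n)}{\ep_n\left(1+\eta(C(t_n))\right)}\to+\infty.
\]
\end{prop}

\begin{rmk}
For coercive data we have $h_0(C(t))\asymp(1+t)^{-1/\gamma}$. Under the
hypotheses of~\cite{gg:de2} we also have $h_0(s)\asymp e^{-2\mu s}$ and
$h_1(s)\asymp e^{-2\nu s}$, so that
$\omega(t)^2\asymp(1+t)^{(1-\delta)/\gamma}$. Thus Corollary~\ref{cor:coercive}
contains (\ref{est:gg}). For $\delta<1$ it shows that (\ref{est:gg}) is sharp
from $t_0$ up to times of order $\ep^{-2\gamma/(1-\delta)}$. After that, the
error is as large as the solutions.

Suppose instead that $h_0(s)\asymp(1+s)^{-a}e^{-2\mu s}$ and
$h_1(s)\asymp(1+s)^{-b}e^{-2\nu s}$ with $0<\nu<\mu$, as happens for continuous
spectrum. Then
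\[
h_1(C(t))\asymp[\log(e+t)]^{a\delta-b}\,(1+t)^{-\delta/\gamma}.
\]
By (\ref{th:two-sided}), estimate (\ref{est:gg}) is false when $a\delta>b$.
\end{rmk}

\begin{rmk}
For general data, (\ref{th:opt}) concerns the running maximum of the relative
error and both signs of $u_1$. For one sign and one time,
Theorem~\ref{thm:shadow} determines $\Rep(t)$ up to an additive $O(\ep)$.
Relative errors that tend to zero as $t\to+\infty$, as in~\cite{gg:de1}, are
below this resolution, and we do not improve on that paper. The main theorem
of~\cite{gg:de2} also contains integral estimates and a bound for
$\ep|\rep'|^2$. They are deduced there from the bound on $|\roep|$ by a linear
argument, which we do not repeat.
\end{rmk}

\subsection{Heuristics}\label{sec:heur}

Nothing in this subsection is used in the proofs.

The vector $\uep+\ep\uep'$ has derivative $-\|\uep\|^{2\gamma}A\uep$, and after
the initial layer it is close to $\uep$. Hence $\uep$ should follow the
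parabolic solution that starts from $u_0+\ep u_1$.

Parabolic solutions move along orbits of the semigroup $e^{-sA}$, so two of
them can separate for two reasons. First, their orbits are different, which
produces a relative error of about $\ep\,\eta(s)$. Second, their speeds are
different, and the resulting delay depends on the whole past. This explains the
maximum in (\ref{defn:omega}). The key fact is that a small relative change of
time causes a comparably small relative change of the solution, whatever the
spectrum of $A$ is. It comes from the logarithmic convexity of $h_0$.

Finally, $u_0$ and $\ep u_1$ may almost cancel on the low frequencies that
eventually dominate. Then even a correction of order $\ep^2$ matters, and this
is the role of $q_\ep$.

\section{Proofs}\label{sec:proofs}

We set $\cep:=\|\uep\|^{2\gamma}$, $C_\ep(t):=\int_0^t\cep$, and
$\Pi:=E([0,\Lambda])$. The exponent $\alpha$ is always as in
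Theorem~\ref{thm:shadow}. The threshold $\ep_1$ is reduced finitely many times
without notice.

For $y\in D(A^{1/2})$ we set $h_y(s):=\|e^{-sA}y\|^2$. If $\|y\|\neq0$, we also
set
\[
T_y(s):=\int_0^s\frac{d\sigma}{h_y(\sigma)^\gamma},\qquad
\tau_y(s):=h_y(s)^\gamma\,T_y(s),\qquad \ell_y(s):=1+\tau_y(s).
\]
The subscript $0$ stands for $y=u_0$. Since $h_y$ is the Laplace transform of a
positive measure on $(0,+\infty)$, it is positive, strictly decreasing, and
logarithmically convex. In particular $T_y$ is an increasing bijection of
$[0,+\infty)$.

\subsection{Previous results}

We rely on two known results. The first is in~\cite{ny} for $\gamma\geq1$ and
in~\cite{ghisi:nonlip} for $\gamma<1$, and the second is in~\cite{gobbino}. See
also~\cite{gg:survey}.

\begin{thmbibl}
Let $\gamma>0$ and $(u_0,u_1)\in D(A)\times D(A^{1/2})$ with $\|u_0\|\neq0$.
For small $\ep$, problem (\ref{pbm:h}) has a unique solution in
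\[
C^2([0,+\infty);H)\cap C^1([0,+\infty);D(A^{1/2}))\cap C^0([0,+\infty);D(A)).
\]
\end{thmbibl}

\begin{thmbibl}
Let $\gamma>0$ and $y\in D(A)$ with $\|y\|\neq0$. The solution of the parabolic
equation with initial datum $y$ is $t\mapsto e^{-T_y^{-1}(t)A}y$.
\end{thmbibl}

Therefore $C=T_0^{-1}$, $\|u(t)\|^2=h_0(C(t))$, and $L(t)=\ell_0(C(t))$.

\subsection{Preliminary estimates}

The first lemma is essentially known~\cite{ghisi:nonlip}. We prove it in the
form that we need.

\begin{lemma}\label{lemma:apriori}
There exist constants $\cb$ and $\beta$, independent of $\ep$, such that
\[
0<\cep\leq\cb,\qquad|\cep'|\leq\beta\cep,\qquad|A\uep|\leq K\|\uep\|
\qquad\text{in }[0,+\infty).
\]
\end{lemma}

\begin{proof}
Let $\phi:=\|\uep\|^2$. The energy $\ep|\uep'|^2+\phi^{\gamma+1}/(\gamma+1)$ is
nonincreasing, which gives $\cb$. As long as $\phi>0$, set
\[
W:=\phi\|\uep'\|^2-\langle A\uep,\uep'\rangle^2\geq0,\qquad
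P:=\frac{\ep W}{\cep\phi^2}+\frac{|A\uep|^2}{\phi},\qquad
Q:=\frac{|\uep'|^2}{\phi}.
\]
Then $|\phi'|\leq2\phi\sqrt{PQ}$. The equation gives
$\ep W'=-2W-\cep\phi^2(|A\uep|^2/\phi)'$, and hence
\[
P'=-\frac{W}{\cep\phi^2}\left(2+\ep\frac{\cep'}{\cep}+2\ep\frac{\phi'}{\phi}\right),
\qquad
\ep Q'\leq-\left(2+\ep\frac{\phi'}{\phi}\right)Q+2\cb\sqrt{PQ}.
\]
To justify the formula for $P'$, apply the computation to $E([0,n])\uep$,
keeping the coefficient $\cep$, and let $n\to+\infty$ in the integrated
identity.

Let $P_0$ be the value of $P(0)$ for $\ep=1$, let
$Q_0:=\max\{Q(0),4\cb^2P_0\}$, and let $\beta_0:=2\sqrt{P_0Q_0}$. Take $\ep$
with $\ep(\gamma+2)(\beta_0+1)\leq1$. On any interval $[0,T)$ where $\phi>0$ and
$|\phi'|\leq(\beta_0+1)\phi$, we obtain $P\leq P_0$ and then $Q\leq Q_0$. Thus
$|\phi'|\leq\beta_0\phi$ and $\phi\geq\phi(0)e^{-\beta_0t}$ there. By
continuity, the maximal such interval is $[0,+\infty)$, and we can take
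$\beta:=\gamma\beta_0$.
\end{proof}

The next lemma identifies $\tau_y(s)$ as a scale on which $h_y$ is essentially
constant.

\begin{lemma}\label{lemma:convex}
Let $y\in D(A^{1/2})$ with $\|y\|\neq0$, and let $s,s'\geq0$. Write $h$, $T$,
$\tau$ for $h_y$, $T_y$, $\tau_y(s)$.
\begin{enumerate}
\item We have $\tau\leq s$. If $|s'-s|\leq\tau/2$, then
$e^{-1}\leq(h(s')/h(s))^\gamma\leq e$.
\item We have $\int_0^sh^\gamma\leq h(0)^\gamma\,\tau$.
\item If $|T(s')-T(s)|\leq\xi T(s)$ with $0\leq\xi\leq1/12$, then
$|s'-s|\leq3\xi\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s>0$. The function $g:=\gamma\log h$ is convex and strictly
decreasing, and
\begin{equation}\label{eqn:tau}
\tau=\int_0^se^{g(s)-g(s-x)}\,dx\leq s.
\end{equation}

(1) Let $d:=g(s-\tau/2)-g(s)>0$. By convexity, $g(s-x)-g(s)\geq2dx/\tau$ for
$x\in[\tau/2,s]$. Hence (\ref{eqn:tau}) gives $\tau\leq\tau/2+\tau/(2d)$, that
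is, $d\leq1$. For $0\leq x\leq\tau/2$, convexity now yields
\[
0\leq g(s)-g(s+x)\leq g(s-x)-g(s)\leq1.
\]

(2) Convexity gives $g(x)+g(s-x)\leq g(0)+g(s)$ for $x\in[0,s]$. It suffices to
insert this in (\ref{eqn:tau}).

(3) By (1), $T'\geq e^{-1}h(s)^{-\gamma}$ in $[s-\tau/2,s+\tau/2]$. If
$|s'-s|>3\xi\tau$, then
$|T(s')-T(s)|>3\xi\tau e^{-1}h(s)^{-\gamma}\geq\xi T(s)$, a contradiction.
\end{proof}

We call $y$ \emph{admissible} if $y=u_0+\ep\,q(A)u_1$, where $q$ is a Borel
function with $0\leq q\leq2$ that vanishes outside $[0,\Lambda]$. In particular
$u_0$ is admissible. For small $\ep$, admissible vectors satisfy
\[
\|y\|\geq\tfrac12\|u_0\|,\qquad|Ay|^2\leq(M-1)\|y\|^2,\qquad
|y|+|A^{\alpha+1}y|\leq K.
\]

\begin{lemma}\label{lemma:heat}
The following estimates hold uniformly for admissible $y$ and $s,s'\geq0$.
\begin{enumerate}
\item We have
\begin{gather*}
ke^{-2(M-1)s}\leq h_y(s)\leq\frac{K}{1+s},\qquad\tau_y(s)\geq k\min\{1,s\},\\
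h_y(s)^\gamma\left(1+T_y(s)\right)\asymp\ell_y(s).
\end{gather*}

\item If $\sigma\geq s-\tau_y(s)/4$, then
\[
|A^{\alpha+1}e^{-\sigma A}y|+\ell_y(s)\,|A^{\alpha+2}\Pi e^{-\sigma A}y|
\leq K\ell_y(s)^{-1/2-\alpha}h_y(s)^{1/2}.
\]

\item If $|T_y(s')-T_y(s)|\leq\xi T_y(s)$ with $0\leq\xi\leq1/12$, then
$h_y(s')\asymp h_y(s)$, $\ell_y(s')\asymp\ell_y(s)$, and
\[
|A^\alpha(e^{-s'A}-e^{-sA})y|\leq K\xi\,\ell_y(s)^{1/2-\alpha}h_y(s)^{1/2}.
\]

\item If $\ep\eta\leq\xi\leq1/4$ in $[0,s]$, then $h_y(s)\asymp h_0(s)$,
$\ell_y(s)\asymp\ell_0(s)$, and
\[
|T_y(s)-T_0(s)|\leq K\xi\min\{T_y(s),T_0(s)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratio $-h_y'/h_y$ is nonincreasing, and it is at most $2(M-1)$ at
$s=0$. This gives the lower bound for $h_y$ and, through (\ref{eqn:tau}), the
one for $\tau_y$. The upper bound follows from
$h_y(s)\leq\min\{\|y\|^2,|y|^2/s\}$. The last claim says that
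$h_y^\gamma+\tau_y\asymp1+\tau_y$, and it follows from the previous ones.

(2) For $s\leq1$ the left-hand side is bounded, and the right-hand side is
bounded away from zero. For $s\geq1$ we have $\tau_y(s)\asymp\ell_y(s)$. Hence,
for $w\in D(A^{1/2})$ and $1\leq j\leq3$, the spectral theorem gives
\begin{equation}\label{est:smooth}
|A^je^{-\sigma A}w|\leq K\ell_y(s)^{1/2-j}\,
h_w\left(s-\tau_y(s)/2\right)^{1/2}.
\end{equation}
We take $w=y$ and apply Lemma~\ref{lemma:convex}(1).

(3) By Lemma~\ref{lemma:convex}(3), $|s'-s|\leq3\xi\tau_y(s)\leq\tau_y(s)/4$.
Thus $h_y(s')\asymp h_y(s)$, and therefore $\tau_y(s')\asymp\tau_y(s)$. The last
estimate follows by integrating the bound for $|A^{\alpha+1}e^{-\sigma A}y|$
between $s$ and $s'$.

(4) In $[0,s]$ we have
$|h_y^{1/2}-h_0^{1/2}|\leq2\ep h_1^{1/2}\leq2\xi h_0^{1/2}$, and the claims
follow.
\end{proof}

Statement (1), together with $1\leq\ell_y(s)\leq1+s\leq K/h_y(s)$, gives
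\begin{equation}\label{est:decay}
\frac{k}{(1+t)^{1/\gamma}}\leq h_y\left(T_y^{-1}(t)\right)
\leq\frac{K}{(1+t)^{1/(\gamma+1)}}.
\end{equation}

The last preliminary result treats one frequency at a time, with $\cep$
regarded as a given coefficient. From now on we assume that
\begin{equation}\label{hp:ep}
\ep\beta\leq1/4,\qquad\ep\Lambda\cb\leq1/16.
\end{equation}

\begin{lemma}\label{lemma:ODE}
There exists a continuous function $q_\ep:[0,\Lambda]\to[1,1+4\ep\Lambda\cb]$
with the following property. Let $\lambda\geq0$, and let $z$ solve
\[
\ep z''+z'+\lambda\cep z=0,\qquad z(0)=z_0,\quad z'(0)=z_1.
\]
Write $s:=C_\ep(t)$ and $B(t):=\int_0^t\cep^2$.
\begin{enumerate}
\item If $\lambda\leq\Lambda$ and $\zeta:=z_0+\ep q_\ep(\lambda)z_1$, then
\begin{align*}
|z(t)|&\leq2e^{-\lambda s}|\zeta|+2\ep e^{-Ms}|z_1|,\\
|z(t)-e^{-\lambda s}\zeta|&\leq
\ep\left(4\cb\lambda+8\lambda^2B(t)\right)e^{-\lambda s}|\zeta|+2\ep e^{-Ms}|z_1|.
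\end{align*}
\item If $\lambda>\Lambda$, then
$|z(t)-e^{-\lambda s}z_0|\leq K\ep e^{-Ms}\left(|z_1|+\lambda|z_0|\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Low frequencies.} Consider the equation
\[
p(t)=1+\lambda\int_t^{+\infty}e^{-(x-t)/\ep}\,\cep(x)p(x)^2\,dx.
\]
By (\ref{hp:ep}), its right-hand side is a contraction, with constant $1/4$, on
the set of continuous functions $p:[0,+\infty)\to[1,2]$. The fixed point depends
continuously on $\lambda$, and we define $q_\ep(\lambda):=p(0)$. Clearly
$p\leq1+4\ep\Lambda\cb$. Since $\cep(x)\leq\cep(t)e^{\beta|x-t|}$, we also have
\[
0\leq p-1\leq8\ep\lambda\cep,\qquad\ep p'=p-1-\ep\lambda\cep p^2.
\]
The last identity implies that $w:=z+\ep pz'$ solves $w'=-\lambda\cep pw$, with
$w(0)=\zeta$. Therefore
\begin{equation}\label{est:w}
|w(t)|\leq e^{-\lambda s}|\zeta|,\qquad
|w(t)-e^{-\lambda s}\zeta|\leq8\ep\lambda^2B(t)\,e^{-\lambda s}|\zeta|.
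\end{equation}

The equation for $z$ can be written as
\[
\ep z''+(1-\ep\lambda\cep p)z'=-\lambda\cep w,
\]
where $1-\ep\lambda\cep p\geq7/8$. For $x\leq t$ we have
\[
\cep(x)|w(x)|\leq\cep(t)|w(t)|\,e^{(\beta+2\Lambda\cb)(t-x)},
\qquad\beta+2\Lambda\cb\leq\frac{3}{8\ep}.
\]
Integrating, we obtain
$|z'(t)|\leq|z_1|e^{-7t/(8\ep)}+2\lambda\cep(t)|w(t)|$. Since
$Ms\leq M\cb t\leq7t/(8\ep)$, it follows that
\[
|z-w|\leq2\ep|z'|\leq2\ep e^{-Ms}|z_1|+4\ep\lambda\cb|w|.
\]
Together with (\ref{est:w}), this proves (1).

\emph{High frequencies.} The difference $d(t):=z(t)-e^{-\lambda s}z_0$ solves
\[
\ep d''+d'+\lambda\cep d=f:=-\ep(\lambda^2\cep^2-\lambda\cep')e^{-\lambda s}z_0,
\]
with $d(0)=0$ and $d'(0)=z_1+\lambda\cep(0)z_0$. The energy
\[
\mathcal E:=\tfrac12(d+\ep d')^2+\tfrac12(\ep d')^2+\ep\lambda\cep d^2
\]
satisfies
\[
\mathcal E'=-\ep(d')^2-\lambda(\cep-\ep\cep')d^2+f\cdot(d+2\ep d').
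\]
Both $|d|$ and $|d+2\ep d'|$ are at most $2\sqrt{\mathcal E}$. Moreover,
$\lambda\geq8M$ and $\ep M\cb\leq1/128$ imply
\[
2M\cep\mathcal E\leq2M\cep\left(d^2+\tfrac32(\ep d')^2+\ep\lambda\cep d^2\right)
\leq\ep(d')^2+\tfrac12\lambda\cep d^2.
\]
Hence $\mathcal E'\leq-2M\cep\mathcal E+2|f|\sqrt{\mathcal E}$. Integrating, and
using $|f|\leq\ep(\lambda^2\cb+\lambda\beta)\cep e^{-\lambda s}|z_0|$, we find
\[
e^{Ms}\sqrt{\mathcal E(t)}\leq\ep|d'(0)|+
\ep\,\frac{\lambda^2\cb+\lambda\beta}{\lambda-M}\,|z_0|
\leq K\ep\left(|z_1|+\lambda|z_0|\right).
\]
This proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shadow}}

Extend $q_\ep$ by zero outside $[0,\Lambda]$. Then $y:=y_\ep$ is admissible. By
the spectral theorem, we may regard $A$ as a multiplication operator on an
$L^2$ space. Lemma~\ref{lemma:ODE} then applies pointwise to $\uep$.

\paragraph{\textmd{\emph{Comparison with the heat orbit of $y$}}}
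Let $s:=C_\ep(t)$. By Lemma~\ref{lemma:heat}(1),
\begin{equation}\label{est:tail}
e^{-Ms}\leq Ke^{-s}h_y(s)^{1/2}\leq K\ell_y(s)^{-3/2}h_y(s)^{1/2}.
\end{equation}
The first inequality in Lemma~\ref{lemma:ODE}(1), together with
Lemma~\ref{lemma:ODE}(2), gives
\[
\|\uep(t)\|\leq2h_y(s)^{1/2}+K\ep e^{-Ms}\leq Kh_y(s)^{1/2}.
\]
Thus $\cep\leq Kh_y(C_\ep)^\gamma$. Changing variable and using
Lemma~\ref{lemma:convex}(2), we obtain
\[
B(t)\leq K\int_0^sh_y(\sigma)^\gamma\,d\sigma\leq K\ell_y(s).
\]
Now Lemma~\ref{lemma:ODE}, Lemma~\ref{lemma:heat}(2), and (\ref{est:tail}) yield
\begin{align}
|A^\alpha(\uep(t)-e^{-sA}y)|&\leq
K\ep\left(|A^{\alpha+1}\Pi e^{-sA}y|+B(t)|A^{\alpha+2}\Pi e^{-sA}y|+e^{-Ms}\right)
\nonumber\\
&\leq K\ep\,\ell_y(s)^{-1/2-\alpha}h_y(s)^{1/2}.\label{est:orbit}
\end{align}

\paragraph{\textmd{\emph{Comparison of the parametrizations}}}
For $\alpha=1/2$, estimate (\ref{est:orbit}) shows that
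$\|\uep(t)\|/h_y(s)^{1/2}$ differs from $1$ by at most $K\ep$. Therefore
\[
\left|\frac{d}{dt}T_y(C_\ep(t))-1\right|
=\left|\frac{\cep(t)}{h_y(C_\ep(t))^\gamma}-1\right|\leq K\ep.
\]
Setting $\hs:=T_y^{-1}(t)$, we deduce that
$|T_y(s)-T_y(\hs)|\leq K\ep\,T_y(\hs)$. By Lemma~\ref{lemma:heat}(3), we have
$h_y(s)\asymp h_y(\hs)$, $\ell_y(s)\asymp\ell_y(\hs)$, and
\[
|A^\alpha(e^{-sA}-e^{-\hs A})y|\leq K\ep\,\ell_y(\hs)^{1/2-\alpha}h_y(\hs)^{1/2}.
\]
We add this to (\ref{est:orbit}). Since $\vep(t)=e^{-\hs A}y$,
$h_y(\hs)=\|\vep(t)\|^2$, and $\ell_y(\hs)=1+t\|\vep(t)\|^{2\gamma}$, the result
is (\ref{th:shadow}).\qed

\medskip
In the rest of the paper we write
\[
y:=y_\ep,\qquad s:=C(t)=T_0^{-1}(t),\qquad\hs:=T_y^{-1}(t),
\]
unless otherwise stated. We also use that
$\frac12\|\vep\|\leq\|\uep\|\leq2\|\vep\|$.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{\textmd{\emph{Estimates without time derivatives}}}
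Suppose that $\xi:=\ep\,\omega(t)\leq\kappa\leq1/4$. Lemma~\ref{lemma:heat}(4)
gives
\[
|T_y(\hs)-T_y(s)|=|T_0(s)-T_y(s)|\leq K\xi\,T_y(s).
\]
We fix $\kappa$ so small that Lemma~\ref{lemma:heat}(3) applies. Then
\begin{equation}\label{est:comparable}
\|\vep(t)\|^2=h_y(\hs)\asymp h_y(s)\asymp\|u(t)\|^2,\qquad
\ell_y(\hs)\asymp\ell_y(s)\asymp L(t).
\end{equation}
We decompose the error as
\[
\roep(t)=(\uep(t)-\vep(t))+(e^{-\hs A}-e^{-sA})y+\ep\,q_\ep(A)e^{-sA}u_1.
\]
By Theorem~\ref{thm:shadow} and Lemma~\ref{lemma:heat}(3),
\[
|A^\alpha\roep(t)|\leq K\ep\,\omega(t)L(t)^{1/2-\alpha}\|u(t)\|
+2\ep\,|A^\alpha\Pi e^{-sA}u_1|.
\]
For $\alpha=0$ and $\alpha=1/2$ this is statement (2). Statement (1) follows,
because $\Rep\leq1$ always.

For $\alpha=1$ we need $|A\Pi e^{-sA}u_1|\leq K\omega(t)L(t)^{-1/2}\|u(t)\|$.
This is clear for $s\leq1$. For $s\geq1$ it follows from (\ref{est:smooth}),
applied with $y=u_0$ and $w=u_1$, since
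\[
h_1\left(s-\tau_0(s)/2\right)\leq\omega(t)^2h_0\left(s-\tau_0(s)/2\right)
\leq K\omega(t)^2h_0(s).
\]

\paragraph{\textmd{\emph{Estimate of the derivative}}}
Assume (\ref{hp+}). We have $\rep'(0)=0$ and $\ep\rep''+\rep'=F$, where
\[
F:=-\cep A\roep-(\cep-c)Au-\ep u''.
\]
Therefore
\begin{equation}\label{eqn:duhamel}
\rep'(t)=\frac1\ep\int_0^te^{-(t-x)/\ep}F(x)\,dx.
\end{equation}
Lemma~\ref{lemma:heat}(2) gives $|Au|\leq KL^{-1/2}\|u\|$ and
$|A^2u|\leq KL^{-3/2}\|u\|$. Since
\[
c'=-2\gamma c^2\,\frac{|Au|^2}{\|u\|^2},\qquad u''=c^2A^2u-c'Au,
\]
we obtain $|u''|\leq KG$, where $G:=cL^{-1/2}\|u\|$.

In $[0,t]$ we have $\ep\omega\leq\kappa$, hence $\cep\asymp c$ and
$|\cep-c|\leq K\ep\omega c$ by (\ref{est:comparable}) and statement (2). It
follows that $|F|\leq K\ep\omega G$ in $[0,t]$. Finally, $c'\geq-Kc$ and
$L'\leq c\leq KL$, so that $G(x)\leq G(t)e^{K(t-x)}$ for $x\leq t$. Since
$\omega$ is nondecreasing, (\ref{eqn:duhamel}) gives
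$|\rep'(t)|\leq K\ep\,\omega(t)G(t)$ for small $\ep$.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}

\subsubsection{Arbitrary data}

The idea is that $u_0+\ep u_1$ and $u_0-\ep u_1$ evolve into almost opposite
vectors when $\ep\eta$ is large, while any two points of the heat orbit of $u_0$
form an acute angle.

Suppose that $\Rep^*(t)\leq1/300$. We show that $\ep\,\omega(t)<4$. Let
$y^\pm=u_0\pm\ep q^\pm(A)u_1$ and $v^\pm$ be given by
Theorem~\ref{thm:shadow} for the two signs. For small $\ep$ we have
$\|v^\pm-u\|\leq(\|u\|+\|v^\pm\|)/150$ in $[0,t]$, and hence
\begin{equation}\label{est:close}
\|v^\pm-u\|\leq\tfrac1{60}\min\{\|u\|,\|v^\pm\|\}\qquad\text{in }[0,t].
\end{equation}
Choose $t_1\leq t$ such that $\sigma:=C(t_1)$ satisfies
$\eta(\sigma)=\omega(t)-1$. Set
\[
g_0:=A^{1/2}e^{-\sigma A}u_0,\qquad g_1:=A^{1/2}e^{-\sigma A}u_1,\qquad
f^\pm:=g_0\pm\ep q^\pm(A)g_1,
\]
and let $N:=|g_0|+\ep|g_1|$, so that $|f^\pm|\leq2N$.

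We claim that there exist $\sigma^\pm\geq0$ such that the vectors
$p^\pm:=A^{1/2}e^{-\sigma^\pm A}u_0$ satisfy $|f^\pm-p^\pm|\leq N/30$. Fix a
sign, and let $\sigma':=T_{y^\pm}^{-1}(t_1)$.
\begin{itemize}
\item If $\sigma'\geq\sigma$, then $f^\pm=A^{1/2}v^\pm(t_2)$ for some
$t_2\leq t_1$. By (\ref{est:close}), the choice $\sigma^\pm:=C(t_2)$ gives
$|f^\pm-p^\pm|\leq|f^\pm|/60$.
\item If $\sigma'<\sigma$, we apply the contraction $e^{-(\sigma-\sigma')A}$ to
$A^{1/2}(v^\pm(t_1)-u(t_1))$. The choice $\sigma^\pm:=2\sigma-\sigma'$ gives
$|f^\pm-p^\pm|\leq|g_0|/60$.
\end{itemize}
This proves the claim. Since $\langle p^+,p^-\rangle\geq0$, we deduce that
\[
\langle f^+,f^-\rangle\geq-|f^+-p^+|\,|f^-|-|p^+|\,|f^--p^-|\geq-N^2/4.
\]

On the other hand, $|q^+-q^-|\leq1$ everywhere, and $q^+q^-\geq1$ in
$[0,\Lambda]$. Moreover $|g_1-\Pi g_1|\leq Ke^{-\Lambda\sigma}\leq K|g_0|$ by
Lemma~\ref{lemma:heat}(1). With $X:=\ep\,\eta(\sigma)$ we obtain, for small
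$\ep$,
\[
\langle f^+,f^-\rangle\leq|g_0|^2+\ep|g_0||g_1|-\ep^2|\Pi g_1|^2
\leq(2+X-X^2)|g_0|^2.
\]
The two inequalities give $X^2\leq2+X+(1+X)^2/4$, hence $X\leq3$. Therefore
$\ep\,\omega(t)=\ep+X<4$.

It remains to prove (\ref{th:opt}). The upper bound follows from
Theorem~\ref{thm:main}. If $\omega(t)>4/\ep_1$, the lower bound follows by
taking $\ep=4/\omega(t)$. Otherwise it is enough to know that $\Rep^*(1)>0$ for
$\ep=\ep_1/2$. If this failed, differentiation at $t=0$ would give
$\pm A^{1/2}u_1=-c(0)A^{3/2}u_0$ for both signs, which contradicts
$\|u_0\|\neq0$.

\subsubsection{The case $\nu<\mu$}

Only the lower bound needs a proof. We have $-h_0'/h_0\geq2\mu$, while
$-h_1'/h_1\to2\nu$ at infinity. Hence the positive function $\eta$ is eventually
increasing and tends to $+\infty$. In particular
\begin{equation}\label{est:eta}
1+\max_{[0,\sigma]}\eta\leq K\eta(\sigma)\qquad\forall\sigma\geq0.
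\end{equation}

Let $\Pi_\mu:=E([0,\mu))$. Note that $\mu\leq M-2<\Lambda$ and
$\|\Pi_\mu u_0\|=0$. Moreover
\[
\|(I-\Pi_\mu)e^{-\sigma A}u_1\|^2\leq Ke^{-2\mu\sigma}=o(h_1(\sigma))
\qquad\text{as }\sigma\to+\infty.
\]
By Lemma~\ref{lemma:heat}(1), $\hs\to+\infty$ as $t\to+\infty$, uniformly in
$\ep$. Setting $X:=\ep\,\eta(\hs)$, for $t\geq t_0$ we therefore have
\[
\|\Pi_\mu\vep(t)\|\geq\tfrac12Xh_0(\hs)^{1/2},\qquad
\|\vep(t)\|\leq(1+2X)h_0(\hs)^{1/2}.
\]
Theorem~\ref{thm:shadow} now gives
\[
\|\roep(t)\|\geq\|\Pi_\mu\uep(t)\|
\geq\left(\tfrac16\min\{1,X\}-K\ep\right)\|\vep(t)\|
\geq\tfrac1{12}\min\{1,X\}\,\|\vep(t)\|,
\]
provided that $t_0$ is large and $\ep$ is small. Since
$\|u\|+\|\uep\|\leq\|\roep\|+4\|\vep\|$, we conclude that
$\Rep(t)\geq k\min\{1,X\}$.

This finishes the proof if $X$ exceeds a fixed small constant. It also does if
$\hs\geq s$, because then $\omega(t)\leq K\eta(\hs)$ by (\ref{est:eta}). In the
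remaining case, (\ref{est:eta}) and Lemma~\ref{lemma:heat}(4) give
\[
|T_0(\hs)-T_0(s)|=|T_0(\hs)-T_y(\hs)|\leq KX\,T_0(s).
\]
Thus $h_0(\hs)\asymp h_0(s)$ by Lemma~\ref{lemma:heat}(3). Since $\hs<s$, we get
\[
\omega(t)^2\leq K\eta(s)^2\leq K\frac{h_1(\hs)}{h_0(s)}\leq K\eta(\hs)^2.
\]
Hence $X\geq k\ep\,\omega(t)$ in this case as well.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:coercive}]
All solutions take values in $H_{[\lambda_0,+\infty)}$, where
$|x|\leq K\|x\|$. By (\ref{eqn:tau}), both $\tau_0$ and $\tau_y$ are at most
$1/(2\gamma\lambda_0)$. Hence $L\asymp1$, and Lemma~\ref{lemma:heat}(1) gives
\[
\|u(t)\|\asymp\|\vep(t)\|\asymp\|\uep(t)\|\asymp(1+t)^{-1/(2\gamma)}.
\]
Moreover $|Au|+|A\uep|\leq K(1+t)^{-1/(2\gamma)}$, by
Lemma~\ref{lemma:apriori} and Lemma~\ref{lemma:heat}(2).

The bounds for $\roep$ follow from Theorem~\ref{thm:main} where
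$\ep\omega\leq\kappa$, and from the triangle inequality elsewhere. In the same
way, under (\ref{hp+}),
\[
|F(t)|\leq K\min\{1,\ep\,\omega(t)\}\,(1+t)^{-1-1/(2\gamma)}\qquad\forall t\geq0,
\]
and (\ref{eqn:duhamel}) transfers this bound to $\rep'$. Finally,
(\ref{th:two-sided}) follows from Theorem~\ref{thm:opt}(2), since
(\ref{est:eta}) gives $\omega(t)^2\|u(t)\|^2\asymp h_1(C(t))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
\emph{Upper bounds.} The parabolic equation is the gradient flow of a convex
functional, so $|\vep(t)-u(t)|\leq|y-u_0|\leq K\ep$. Since $\ell_yh_y\leq K$,
Theorem~\ref{thm:shadow} with $\alpha=0$ gives $|\roep|\leq K\ep$.

For $\sigma\leq C(t)$ we use $h_1(\sigma)\leq K/(1+\sigma)$,
Lemma~\ref{lemma:heat}(1), and (\ref{est:decay}) to get
\[
\eta(\sigma)^2\|u(t)\|^2\leq
K\min\left\{\frac{1}{1+\sigma},\,\frac{e^{2M\sigma}}{(1+t)^{1/(\gamma+1)}}\right\}.
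\]
We use the first term if $4M(\gamma+1)\sigma\geq\log(e+t)$, and the second one
otherwise. This yields
\begin{equation}\label{est:log}
\omega(t)^2\|u(t)\|^2\leq\frac{K}{\log(e+t)}\qquad\forall t\geq0.
\end{equation}
By Theorem~\ref{thm:main}, the required bound holds as long as
$\ep\,\omega(t)\leq\kappa$.

Suppose now that $\ep\,\omega(t_*)=\kappa$ and $t\geq t_*$. The functions
$\|u\|$ and $\|\vep\|$ are nonincreasing, so (\ref{est:comparable}) and
(\ref{est:log}) give
\[
\|\roep(t)\|^2\leq K\|u(t_*)\|^2\leq K\ep^2\omega(t_*)^2\|u(t_*)\|^2
\leq\frac{K\ep^2}{\log(e+t_*)}.
\]
Moreover $\kappa/\ep=\omega(t_*)\leq K/\|u(t_*)\|\leq K(1+t_*)^{1/(2\gamma)}$,
and therefore $\log(1/\ep)\leq K\log(e+t_*)$. This proves the bound for
$t\leq\ep^{-4(\gamma+1)}$. For larger $t$, estimate (\ref{est:decay}) gives
\[
\|\roep(t)\|^2\leq K(1+t)^{-1/(\gamma+1)}\leq K\ep^2(1+t)^{-1/(2\gamma+2)},
\]
which is stronger.

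\emph{Optimality.} Take $u_0\neq0$ in $H_J$, where $J$ is a compact subset of
$(0,+\infty)$. Then $\mu>0$, and $C(t)\leq K\log(e+t)$ by (\ref{est:decay}).
Choose points $\lambda_n\in(0,\mu/2)$ of the spectrum with $\lambda_n\to0$, and
set $t_n:=T_0(1/\lambda_n)\to+\infty$. The bounded operators
\[
(\lambda_nf(t_n))^{-1/2}A^{1/2}e^{-A/\lambda_n}
\]
on $H_{[0,\mu/2]}$ have norms at least $e^{-1}f(t_n)^{-1/2}\to+\infty$. By the
uniform boundedness principle, there exists $u_1\in H_{[0,\mu/2]}$ for which the
sequence $C(t_n)h_1(C(t_n))/f(t_n)$ is unbounded. For these data $\nu<\mu$. By
Theorem~\ref{thm:opt}(2), for large $n$ we have
\[
\liminf_{\ep\to0^+}\frac{\|\roep(t_n)\|^2}{\ep^2}
\geq k\,\omega(t_n)^2\|u(t_n)\|^2\geq k\,h_1(C(t_n)),
\]
and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
From $t=T_0(s)$ we get $1+t\asymp(1+s)^{1+a\gamma}$, which gives the decay of
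$\|u\|$. Moreover $\omega(t)^2\leq K(1+s)^{a-b}$.

If $\hs\geq s$, then $h_y(\hs)\leq h_y(s)\leq(1+2\ep\,\omega(t))^2h_0(s)$. If
$\hs<s$, then Lemma~\ref{lemma:heat}(1) gives
\[
h_y(\hs)^\gamma\leq K\frac{1+\hs}{1+t}\leq K\frac{1+s}{1+t}\leq Kh_0(s)^\gamma.
\]
In both cases $\|\uep\|\leq K(1+\ep\omega)\|u\|$. By Theorem~\ref{thm:main}(1),
\[
\|\roep\|\leq K\min\{1,\ep\omega\}(1+\ep\omega)\|u\|\leq K\ep\omega\|u\|,
\]
which is the required estimate.

Under the additional assumptions, $\omega(t)^2\asymp(1+s)^{a-b}\to+\infty$. A
faster rate for both signs would make the left-hand side of (\ref{th:opt}) equal
to $o(\omega(t))$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:example}}

Let $\{e_j,e_j^*\}_{j\geq1}$ be an orthonormal basis of $H$, and let
$m_j:=e^{-j(j+1)}$. Define $A$, $u_0$, $u_1$ by
\[
Ae_j=\frac{e_j}{j!},\qquad Ae_j^*=\frac{e_j^*}{2\,j!},\qquad
A^{1/2}u_0=\sum_j\sqrt{m_j}\,e_j,\qquad A^{1/2}u_1=\sum_j\sqrt{m_j}\,e_j^*.
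\]
Then $h_0(\sigma)=\sum_jm_je^{-2\sigma/j!}$ and $h_1(\sigma)=h_0(\sigma/2)$. By
orthogonality, $h_0+\ep^2h_1\leq h_y\leq h_0+4\ep^2h_1$.

For large $n$, set
\[
s_n:=(n+1)!,\qquad t_n:=T_0(2s_n),\qquad\ep=\ep_n:=e^{-n/2}.
\]
Considering separately the terms with $j<n$, $j=n$, and $j>n$, we find that
$h_0\asymp m_{n+1}$ in $[s_n,3s_n]$. In particular $\eta(2s_n)\leq K$, so that
\begin{equation}\label{est:ex}
\ep_n\left(1+\eta(C(t_n))\right)\leq Ke^{-n/2}.
\end{equation}

In $[s_n,s_n+n!]$ the term with $j=n$ gives
$h_1\geq m_ne^{-(n+2)}=e^nm_{n+1}$, and hence $h_y\geq(1+k)h_0$. Since
$h_y\geq h_0$ everywhere, it follows that
\[
t_n-T_y(2s_n)\geq k\,n!\,m_{n+1}^{-\gamma}.
\]
As $T_y'\leq Km_{n+1}^{-\gamma}$ in $[2s_n,3s_n]$, we obtain
$\hs=T_y^{-1}(t_n)\geq2s_n+k\,n!$. Looking at the component along $e_{n+1}$, we
deduce that
\[
\|u(t_n)-\vep(t_n)\|\geq\sqrt{m_{n+1}}\left(e^{-2}-e^{-\hs/s_n}\right)
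\geq\frac{k}{n}\sqrt{m_{n+1}}.
\]
On the other hand,
$\|u(t_n)\|^2+\|\vep(t_n)\|^2\leq2h_y(2s_n)\leq Km_{n+1}$.
Theorem~\ref{thm:shadow} then gives $R_{\ep_n}(t_n)\geq k/n-Ke^{-n/2}$, and
comparison with (\ref{est:ex}) completes the proof.\qed

\end{document}
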